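\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\1}{{\sf 1}}
\newcommand{\lt}[1]{\ell_n^{\scriptscriptstyle(#1)}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\refname}{Bibliography}

\begin{document}
\title[Random walk in random scenery]{Precise deviations for random walk in random scenery up to the end of the Gaussian regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60F10; Secondary 60K37}
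\maketitle

\begin{quote}{\small {\bf Abstract:}
Let $X_n$ be a random walk in an i.i.d.\ scenery satisfying Cram\'er's condition. We find the precise asymptotics of $\prob\{X_n\ge b\}$ for all $b$ up to $an^{2/3}$ in dimensions $d\ge3$, and up to $a\sqrt n\log n$ in $d=2$, whenever $a$ is smaller than an explicit critical value $a_c$. This value is sharp in every dimension. In $d\ge3$ we also compute the rate function on the scale $n^{2/3}$, which has a phase transition at $a_c$. For sceneries with lighter tails in $d\ge4$, where $a_c=\infty$, we obtain a Cram\'er series, in a range of optimal order apart from borderline cases.}
\end{quote}

\section{Introduction}

Let $\{S_n\colon n\ge0\}$ be a random walk on $\Z^d$ with $S_0=0$, and let $\{\xi(z)\colon z\in\Z^d\}$ be i.i.d.\ random variables, independent of the walk. The associated \emph{random walk in random scenery} is
$$X_n:=\sum_{k=1}^n\xi(S_k)=\sum_{z\in\Z^d}\ell_n(z)\xi(z),\qquad\text{where }\ \ell_n(z):=\sum_{k=1}^n\1\{S_k=z\}.$$
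We work under the \emph{assumptions} of Fleischmann, M\"orters and Wachtel~\cite{FMW08}. The dimension is $d\ge2$. The steps of the walk are symmetric, generate the group $\Z^d$, and have a finite covariance matrix $\Gamma$. The variable $\xi(0)$ has mean zero, variance $\sigma^2>0$ and a finite third absolute moment, and it satisfies \emph{Cram\'er's condition}
$$\theta_*:=\sup\big\{\theta\ge0\colon \me e^{\theta\xi(0)}<\infty\big\}\in(0,\infty].$$

By the central limit theorems of Kesten and Spitzer~\cite{KS79} and Bolthausen~\cite{Bo89}, $X_n$ is asymptotically normal, on the scale $\sqrt n$ if $d\ge3$ and $\sqrt{n\log n}$ if $d=2$. We ask how far into the tail this approximation reaches. Theorem~1 of~\cite{FMW08} shows that in $d\ge4$ the probability $\prob\{X_n\ge b_n\}$ is asymptotically equal to the Gaussian tail, the range obtained in the proof being $\sqrt n\ll b_n\ll n^{2/3}/\log^{3/2}n$. For the remaining $b_n\ll n^{2/3}$, and in dimensions two and three, that paper gives logarithmic asymptotics.

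Larger deviations have been studied on the logarithmic level. Asselah and Castell~\cite{AC07} identified the speeds in $d\ge5$ as functions of the tail of the scenery, and Asselah~\cite{As08} gave estimates in $d=3$. Large deviation principles in regimes well beyond the Gaussian one are due to Gantert, K\"onig and Shi~\cite{GKS07} and Asselah~\cite{As09}. Feng, Shao and Zeitouni~\cite{FSZ21} proved precise asymptotics for a self-normalised version of $X_n$ up to $n^\tau$ standard deviations, for certain $\tau<\frac16$; see also Peretz~\cite{Pe20}. As far as we know, the precise asymptotics of~\cite{FMW08} for $X_n$ itself have not been improved.

In this paper we give \emph{precise} asymptotics in all dimensions $d\ge2$, and we locate the end of the Gaussian regime including the constant. In $d\ge3$ two mechanisms start to compete with the Gaussian one on the scale $n^{2/3}$. The walk may pay of order $n^{1/3}$ visits to a single site with a scenery value of order $n^{1/3}$. In $d=3$ it may also contract to a region of diameter of order $n^{1/3}$. We show that neither mechanism affects even the constant prefactor until it dominates on the exponential scale. In $d=2$ the walk is felt earlier: the fluctuations of its self-intersection local time produce a prefactor, which is an exponential moment of the renormalised self-intersection local time of Brownian motion.

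\section{Main results}

Write $\bP:=1-\Phi$ for the standard normal tail and $\mu_3:=\me\xi(0)^3$. For $d=2,3$ let $\varkappa_d$ be the best constant in the Gagliardo--Nirenberg inequality
$$\|g\|_4\le\varkappa_d\,\|\nabla g\|_2^{d/4}\,\|g\|_2^{1-d/4},\qquad g\in H^1(\R^d).$$
For $d\ge3$ let $G(0):=\sum_{k\ge0}\prob\{S_k=0\}$, so that $q:=1-1/G(0)$ is the return probability, and put
$$\chi:=-\log q,\qquad m_2:=2G(0)-1,\qquad m_3:=6G(0)^2-6G(0)+1,\qquad s^2:=\sigma^2m_2 .$$
Let $\beta:=\frac12(\det\Gamma)^{1/3}\varkappa_3^{-8/3}$ if $d=3$, and $\beta:=\infty$ if $d\ge4$. We use the convention $\infty\cdot0=0$. The critical value in $d\ge3$ is
\begin{equation}\label{ac}
a_c:=\min\Big\{3\big(\tfrac12s^4\chi\,\theta_*\big)^{1/3},\ \big(3\cdot2^{1/3}\sigma^2\beta\,m_2^{5/3}\big)^{1/2}\Big\}.
\end{equation}
It is positive, and it is finite unless $d\ge4$ and $\theta_*=\infty$.

\begin{theorem}[Precise asymptotics in dimensions $d\ge3$]\label{T1}
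Let $d\ge3$ and $a<a_c$. Then, as $n\uparrow\infty$, uniformly for $0\le b\le an^{2/3}$,
$$\prob\{X_n\ge b\}\sim\bP\Big(\frac b{s\sqrt n}\Big)\,\exp\Big\{\frac{\mu_3m_3}{6s^6}\,\frac{b^3}{n^2}\Big\}.$$
\end{theorem}

To describe what happens beyond $a_c$, define
$$\psi(y):=\min\big\{2\sqrt{\chi\theta_*y},\ \nu y^{4/5}\big\},\qquad \nu:=\tfrac53\,\beta^{3/5}\big(\tfrac3{4\sigma^2}\big)^{2/5},$$
and
$$I(a):=\min_{0\le y\le a}\Big\{\frac{(a-y)^2}{2s^2}+\psi(y)\Big\}.$$
The two entries of $\psi(y)$ are the costs of gaining $yn^{2/3}$ from a single site and from a contraction, respectively.

\begin{theorem}[The critical scale in dimensions $d\ge3$]\label{T2}
Let $d\ge3$ and $a>0$. Then
$$\limsup_{n\to\infty}n^{-1/3}\log\prob\{X_n\ge an^{2/3}\}=-I(a).$$
The limit exists if $-x^{-1}\log\prob\{\xi(0)\ge x\}\to\theta_*$, which is automatic when $\theta_*=\infty$. Moreover $I(a)=a^2/(2s^2)$ for $a\le a_c$, and $I(a)<a^2/(2s^2)$ for $a>a_c$.
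\end{theorem}

\begin{remark}
In particular $\prob\{X_n\ge b_n\}\sim\bP(b_n/(s\sqrt n))$ for all $d\ge3$ and all $0\le b_n\ll n^{2/3}$. If $\mu_3\ne0$ this equivalence fails on the scale $n^{2/3}$, and if $\mu_3=0$ it persists for all $a<a_c$. For every walk and scenery, and every $a>a_c$, the conclusion of Theorem~\ref{T1} is false even on the logarithmic level. In $d\ge4$ the function $I$ has the form found by A.\,V.~Nagaev~\cite{Na69} for sums of independent variables with stretched exponential tails.
\end{remark}

In the plane let $s_n^2:=\operatorname{Var}X_n$. Let $\gamma$ be the renormalised self-intersection local time of a standard planar Brownian motion $B$, that is, the centred version of $\iint_{0\le u<t\le1}\delta_0(B_t-B_u)\,du\,dt$. By Bass and Chen~\cite{BC04}, $\me e^{t\gamma}$ is finite for $0\le t<\varkappa_2^{-4}$ and infinite for $t>\varkappa_2^{-4}$.

\begin{theorem}[Precise asymptotics in dimension $d=2$]\label{T3}
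Let $d=2$ and $a_c:=\sigma/(\pi\varkappa_2^2(\det\Gamma)^{1/4})$. If $a<a_c$, then, uniformly for $0\le b\le a\sqrt n\log n$,
$$\prob\{X_n\ge b\}\sim\bP\Big(\frac b{s_n}\Big)\ \me\exp\Big\{\frac{\pi^2\sqrt{\det\Gamma}}{\sigma^2}\,\frac{b^2}{n\log^2n}\,\gamma\Big\}.$$
If $a>a_c$ and $b=a\sqrt n\log n$, then $\prob\{X_n\ge b\}/\bP(b/s_n)\to\infty$.
\end{theorem}

\begin{remark}
Since $\me e^{t\gamma}>1$ for $t>0$, the Gaussian tail is asymptotically exact on $[0,b_n]$ if and only if $b_n\ll\sqrt n\log n$. The value $a_c$ is the point at which the logarithmic rate in \cite[Theorem~6(c)]{FMW08} ceases to be quadratic.
\end{remark}

When $a_c=\infty$, the end of the Gaussian regime depends on the tail of the scenery. Only the next result needs additional assumptions.

\begin{theorem}[Cram\'er series for lighter tails in dimensions $d\ge4$]\label{T4}
Let $d\ge4$. Suppose that $\xi(0)$ has moments of all orders and that $\prob\{\xi(0)>x\}\le e^{-cx^\alpha}$ for some $c>0$ and all large $x$, where either $1<\alpha<\frac d2$ or $\alpha>\frac d2>2$. Put $\alpha_*:=\min\{\alpha,\frac d2\}$ and $\zeta:=\frac{\alpha_*+1}{\alpha_*+2}$. Then there are $a>0$ and a polynomial
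$$\Pi(h)=\tfrac12s^2h^2+\tfrac16\mu_3m_3h^3+\cdots$$
of degree less than $d$ such that, uniformly for $0\le b\le an^\zeta$,
$$\prob\{X_n\ge b\}\sim\bP\Big(\frac b{s\sqrt n}\Big)\exp\Big\{\frac{b^2}{2s^2n}+n\Pi(h)-hb\Big\},$$
where $h$ is the solution near zero of $\Pi'(h)=b/n$.
\end{theorem}

\begin{remark}\label{sharp}
For bounded sceneries in $d\ge5$ the range is $b\le an^{(d+2)/(d+4)}$, and for Gaussian sceneries in $d\ge5$ it is $b\le an^{3/4}$. The exponent $\zeta$ is the boundary of Region~I in~\cite{AC07}. The statement is false for large $a$ if $\alpha>\frac d2$, and also if $\alpha<\frac d2$ and $\prob\{\xi(0)>x\}\ge e^{-Cx^\alpha}$ for large $x$; see Section~\ref{opt}. In the excluded cases, $\alpha=\frac d2$ and $\alpha>\frac d2=2$, we may lower $\alpha$ and reach every exponent below $\zeta$.
\end{remark}

We do not determine the best $a$ in Theorem~\ref{T4}, nor precise asymptotics at and beyond $a_c$.

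Section~\ref{s3} contains the estimates for local times, and Section~\ref{s4} those for the scenery along a fixed path. Theorems~\ref{T2}, \ref{T1}, \ref{T3} and~\ref{T4} are proved, in this order, in the last four sections.

We write $\mathsf P$ for the conditional probability given the walk, $\lt j:=\sum_z\ell_n(z)^j$ and $\lt\infty:=\max_z\ell_n(z)$. Note that $\lt2\ge n$ and $\lt{j+1}\le\lt\infty\lt j$. The filtration of the walk is $(\cF_k)$. Constants $c,C$ are positive and deterministic and may change from line to line. A sequence of events $\mathcal B_n$ is \emph{negligible} if $n^{-1/3}\log\prob(\mathcal B_n)\to-\infty$.

\section{Concentration and large deviations of local times}\label{s3}

In this section $d\ge3$. By \cite[P7.6]{Sp76} we have $\sup_x\prob\{S_k=x\}\le Ck^{-d/2}$. With $p_k:=\prob\{S_k=0\}$ and sums over $j,k\ge1$,
$$\me\lt2=n+2\sum(n-k)_+p_k,\qquad \me\lt3=n+6\sum(n-k)_+p_k+6\sum(n-j-k)_+p_jp_k .$$
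As $\sum\min(k,n)p_k=O(\sqrt n)$, this gives
\begin{equation}\label{mean}
\me\lt2=m_2n+O(\sqrt n),\qquad\me\lt3=m_3n+O(\sqrt n).
\end{equation}
A union bound over the time of the first visit gives
\begin{equation}\label{max}
\prob\{\lt\infty\ge k\}\le nq^{k-1}.
\end{equation}

\subsection{Late returns and level sets}

The first lemma will also be applied to tilted laws of the walk. For simple random walk, an estimate like (b) is due to Asselah and Schapira \cite[Proposition~3.3]{AS19}; see also~\cite{Pe20}. The proof below is an adapted form of Khasminskii's argument and does not use the Markov property. Let $p:=d/(d-2)$ and
$$A_k:=\{z\colon\ell_n(z)\ge k\},\qquad N_T:=\#\{k\le n\colon S_k=S_j\text{ for some }1\le j\le k-T\}.$$

\begin{lemma}\label{mark}
Let $n\ge2$ and let $\Q$ be a law for $(S_k\colon k\le n)$ such that
\begin{equation}\label{hk}
\Q\{S_{k+j}=x\mid\cF_k\}\le C_0\,j^{-d/2}\qquad\text{for all $x$ and }0\le k<k+j\le n.
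\end{equation}
There are constants $c,C,C_1$, depending only on $C_0$ and $d$, such that
\begin{itemize}
\item[(a)] $\me_\Q\, e^{\lambda N_T}\le\exp\{C\lambda nT^{1-d/2}\}$ for integers $T\ge1$ and $0\le\lambda\le cn^{-2/d}$;
\item[(b)] for $t>0$ the event $\cL_t:=\{|A_k|\le(C_1t/k)^p\text{ for all }k\ge C_1\log n\}$ satisfies $\Q(\cL_t^c)\le n^2e^{-t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that at each time $k\ge1$ we decide, depending on $\cF_k$, whether to mark the site $S_k$, and that at most $N$ marks are used. Call a time $i\le n$ a \emph{hit} if the site $S_i$ was marked at some time $\le i-T$. Let $Y_k$ be the number of hits and $n_k$ the number of marks up to time $k$. We claim that
\begin{equation}\label{hits}
\me_\Q\, e^{\lambda Y_n}\le\exp\{C\lambda NT^{1-d/2}\}\qquad\text{for }0\le\lambda\le cN^{-2/d}.
\end{equation}
Let $H_k$ be the conditional expectation, given $\cF_k$, of the number of hits after time $k$ caused by the marks set up to time $k$. Define $H_k'$ in the same way using only the marks set before time $k$. By \eqref{hk},
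$$H_k'\le\sum_{j\ge1}\min\{1,C_0Nj^{-d/2}\}\le CN^{2/d},\qquad 0\le H_k-H_k'\le\omega\,(n_k-n_{k-1}),$$
where $\omega:=CT^{1-d/2}$. The increment $\eta_k:=Y_k-Y_{k-1}\in\{0,1\}$ satisfies $\me_\Q[\eta_k+H_k'\mid\cF_{k-1}]=H_{k-1}$. If $c$ is small, then $(e^\lambda-1)(1+2\lambda H_k')\le2\lambda$, and hence
$$e^{\lambda\eta_k-2\lambda\omega(n_k-n_{k-1})}(1+2\lambda H_k)\le e^{\lambda\eta_k}(1+2\lambda H_k')\le1+2\lambda(\eta_k+H_k').$$
So $e^{\lambda Y_k-2\lambda\omega n_k}(1+2\lambda H_k)$ is a supermartingale started at one, which proves \eqref{hits}. Marking at every time gives (a).

For (b) take $T=1$ and mark a site when its local time reaches $j$, until $N$ marks are used. If $|A_j|\le N$, then $Y_n=\sum_z(\ell_n(z)-j)_+\ge i|A_{j+i}|$ for all $i$. By \eqref{hits}, $\Q\{Y_n>C(N+tN^{2/d})\}\le e^{-t}$. Thus, outside an event of probability $n^2e^{-t}$, for all $j\ge1$ and all powers of two $N<2n$,
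$$|A_j|\le N\quad\Longrightarrow\quad|A_{j+i}|\le N/2\quad\text{for }i=\lceil2C(1+tN^{-1/p})\rceil.$$
Start from $|A_1|\le n$ and iterate. Summing a geometric series, we get $|A_k|\le N/2$ whenever $k\ge C'(\log n+tN^{-1/p})$, for every power of two $N\ge1$. Put $C_1:=2C'$ and choose the smallest such $N$ with $N\ge(C_1t/k)^p$. Then either $N=1$ and $A_k$ is empty, or $N/2<(C_1t/k)^p$.
\end{proof}

\subsection{Concentration of self-intersection local times}

For $J\ge0$ split $(0,n]$ into $2^J$ half-open intervals of equal length. Let $\Delta_i(z)$ be the number of visits to $z$ during the $i$th interval, and $\Sigma_J:=\sum_i\|\Delta_i\|_2^2$. Thus $\Sigma_0=\lt2$. Parts (a) and (b) below follow the method of \cite[Proposition~11]{FMW08}, which contains (a) for $d=3$.

\begin{prop}[Concentration]\label{conc}\
\begin{itemize}
\item[(a)] For $n^{3/5}\le x\le n^{3/2}$ we have $\prob\{|\lt2-m_2n|\ge x\}\le C\exp\{-cx^{2/3}n^{-1/3}\}$.
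\item[(b)] For $\delta>0$ the events $\{|\Sigma_J-m_2n|>\delta n\}$ are negligible if $d\ge4$ and $J=0$, and also if $d=3$ and $1\ll2^J\ll n$.
\item[(c)] For some $C_2$ the events $\{\lt3>C_2n\log^2n\}$ are negligible.
\item[(d)] We have $\prob(\mathcal T_n^c)\le C\exp\{-c\log^3n\}$, where
$$\mathcal T_n:=\big\{\lt\infty\le\log^3n,\ |\lt2-m_2n|\le n^{3/5},\ |\lt3-m_3n|\le n^{0.99}\big\}.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_N$ be independent and centred with $\me\exp\{\vartheta|Y_i|^\tau\}\le C$, where $0<\tau<1$. Then
\begin{equation}\label{fn}
\prob\big\{\big|\textstyle\sum Y_i\big|\ge y\big\}\le2e^{-cy^2/N}+CNe^{-cy^\tau}.
\end{equation}
Indeed, the second term bounds the probability that some $|Y_i|$ exceeds $y$. For $0\le\lambda\le\frac\vartheta2y^{\tau-1}$, Taylor's formula gives $\me\exp\{\lambda Y_i\1\{Y_i\le y\}\}\le e^{C'\lambda^2}$, and likewise for $-Y_i$. Now use Chebyshev's inequality with $\lambda=\min\{y/(2C'N),\frac\vartheta2y^{\tau-1}\}$.

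If $2^j\ge n$, then $\Sigma_j=n$. Otherwise $\frac12(\Sigma_j-\Sigma_{j+1})$ is a sum of $2^j$ independent terms, each counting the intersections between the two halves of an interval. Each term is stochastically dominated by $\mathcal I_t:=\sum_{i=1}^t\sum_{k=0}^{t-1}\1\{S_i=S_k'\}$, where $t=\lceil n2^{-j}\rceil$ and $S'$ is an independent copy of $S$. By \cite[Lemma~14]{FMW08}, for some $\vartheta>0$,
$$\sup_{t\ge2}\me e^{\vartheta(\mathcal I_t/\sqrt t)^{2/3}}<\infty\ \text{ if }d=3,\qquad\sup_{t\ge2}\me e^{\vartheta(\mathcal I_t/\log t)^{1/2}}<\infty\ \text{ if }d\ge4.$$
For each $j\ge J$ apply \eqref{fn} to bound the probability that $\Sigma_j-\Sigma_{j+1}$ deviates from its mean by $x/(2(j-J+1)^2)$. Since $2^{(j-J)/2}(j-J+1)^{-2}\ge c$, summing over $j$ gives
$$\prob\{|\Sigma_J-\me\Sigma_J|\ge x\}\le Cn^2\big(e^{-cx^2/(n\log^6n)}+e^{-cw}\big),\qquad w:=\begin{cases}2^{J/3}x^{2/3}n^{-1/3},&d=3,\\ x^{1/2}\log^{-3/2}n,&d\ge4.\end{cases}$$
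By \eqref{mean}, $\me\Sigma_J=m_2n+O(\sqrt{2^Jn})$, and (b) follows. So does (a), because in its range $x^{2/3}n^{-1/3}$ lies between $n^{1/15}$ and $n^{-1/12}x^{1/2}$, and $x^2/n$ is its cube.

For (c) use Lemma~\ref{mark}(b) with $t=(n\log n)^{1/3}$. As $p\le3$ and $|A_k|$ is an integer, on $\cL_t$ we have $k^3|A_k|\le(C_1t)^3$ for $k\ge C_1\log n$. Each of the $O(\log n)$ dyadic levels above $C_1\log n$ therefore contributes $O(n\log n)$ to $\lt3$. The remaining sites contribute at most $n(C_1\log n)^2$.

For (d) only the condition on $\lt3$ needs proof, by (a) and \eqref{max}. Take $2^J$ of order $n^{0.9}$. For $j=2,3$ the sum $\sum_i\|\Delta_i\|_j^j$ has mean $m_jn+O(n^{0.95})$ and independent terms bounded by $Cn^{0.3}$. By Hoeffding's inequality it is within $n^{0.98}$ of $m_jn$ outside negligible events. For nonnegative $x_i$ with sum $x$ we have $x^3-\sum x_i^3=\sum x_i(x-x_i)(x+x_i)\le2x(x^2-\sum x_i^2)$. Hence
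$$0\le\lt3-\sum_i\|\Delta_i\|_3^3\le2\lt\infty\big(\lt2-\Sigma_J\big),$$
and the right side is $O(n^{0.98}\log^3n)$ on the events already considered.
\end{proof}

\subsection{Large deviations at speed $n^{1/3}$}

Define
$$U_n:=\big(\lt2/n-m_2\big)_+,\qquad W_n:=n^{-1/3}\lt\infty.$$
The next result says that the costs of making these two variables large add up.

\begin{prop}[Joint deviations]\label{joint}
For all $x,u\ge0$,
\begin{align}
\lim_{n\to\infty}n^{-1/3}\log\prob\{U_n\ge x\}&=-\beta x^{2/3},\label{marg}\\
\limsup_{n\to\infty}n^{-1/3}\log\prob\{U_n\ge x,\ W_n\ge u\}&\le-\beta x^{2/3}-\chi u.\label{jnt}
\end{align}
\end{prop}

If $d\ge4$ or $x=0$, this follows from Proposition~\ref{conc}(b) and \eqref{max}. So let $d=3$ and $x>0$. Results of the type \eqref{marg}, and the approach by smoothing, are due to Chen \cite[Theorem~8.4.2]{Ch10}. We do not claim \eqref{marg} as new, but include a proof for the scale that we need.

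Let $P$ be the transition operator on $\ell^2(\Z^3)$ and $\cE(f):=\langle f,f-Pf\rangle$. For $g$ on $\R^3$ let $\cE_\Gamma(g):=\frac12\int\nabla g\cdot\Gamma\nabla g$. By a linear change of variables and scaling,
\begin{equation}\label{gn}
\inf\big\{\cE_\Gamma(g)\colon\|g\|_2=1,\ \|g\|_4^2=y\big\}=\beta y^{4/3}.
\end{equation}

\begin{lemma}\label{anal}
Let $d=3$ and $f\in\ell^2(\Z^3)$.
\begin{itemize}
\item[(a)] If $\rho$ is a probability on $\{z\colon|z|\le R\}$, then $\|f^2-\rho*f^2\|_2\le C\sqrt R\,\cE(f)$.
\item[(b)] If $\|f\|_2=1$ and $\delta>0$, then $\|f\|_4^2\le(1+\delta)(\cE(f)/\beta)^{3/4}+C_\delta\,\cE(f)$.
\item[(c)] Suppose $\|V\|_2\le1$, $\mu\ge0$, and $\langle V,f^2\rangle\le\cE(f)+\mu\|f\|_2^2$ for all $f$. Then, for every starting point and $t\le n$, $\ \me\exp\{\sum_{k=1}^tV(S_k)\}\le Cne^{\mu t}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The characteristic function $\phi$ of $S_1$ satisfies $1-\phi(\omega)\ge c|\omega|^2$ on $[-\pi,\pi]^3$, see \cite[P7.5]{Sp76}. Hence the translate $f_z:=f(\cdot+z)$ satisfies $\|f_z-f\|_2^2\le C|z|^2\cE(f)$, and the discrete Sobolev inequality gives $\|f\|_6^2\le C\cE(f)$. By H\"older's inequality,
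$$\|f_z^2-f^2\|_2\le2\|f_z-f\|_3\|f\|_6\le C\|f_z-f\|_2^{1/2}\|f\|_6^{3/2}\le C|z|^{1/2}\cE(f).$$
Now average over $z$.

(b) Choose $\eta<\pi/2$ with $1-\phi(\omega)\ge\frac{1-\delta}2\,\omega\cdot\Gamma\omega$ for $|\omega|\le\eta$. Write $f=f_0+f_1$, where $f_0$ carries the frequencies $|\omega|\le\eta$. The Fourier integral extends $f_0$ to a function $g$ on $\R^3$. Parseval's identity, applied to $g$ and $g^2$, gives $\|g\|_2=\|f_0\|_2\le1$, $\|g\|_4=\|f_0\|_4$ and $(1-\delta)\cE_\Gamma(g)\le\cE(f)$. Also $\|f_1\|_4^2\le\|f_1\|_2^2\le C_\eta\cE(f)$. Apply \eqref{gn} to $g$, use the triangle inequality and adjust $\delta$.

(c) The operator $K_V:=e^{V/2}Pe^{V/2}$ is symmetric with a nonnegative kernel, so its norm is the supremum of its Rayleigh quotient. For $w=e^{-V/2}f$,
$$\langle w,K_Vw\rangle=\|f\|_2^2-\cE(f)\le\langle1+\mu-V,f^2\rangle\le e^\mu\|w\|_2^2 .$$
Thus $\|K_V\|\le e^\mu$. By telescoping, the expectation is the value at the starting point of
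$$1+\sum_{k=1}^t(Pe^V)^k(1-e^{-V})=1+\sum_{k=1}^te^{-V/2}K_V^ke^{V/2}(1-e^{-V}),$$
and the $k$th summand has $\ell^2$-norm at most $Ce^{\mu k}$.
\end{proof}

\begin{proof}[Proof of \eqref{marg} for $d=3$]
Put $r:=n^{1/3}$. For $\eps>0$ let $\rho$ be the uniform distribution on $[-\eps r,\eps r]^3\cap\Z^3$, and let $Z:=\|\rho*\ell_n\|_2/\sqrt n$. Use the intervals defining $\Sigma_J$, with $2^J$ of order $\log n$, and put $L_i:=\sum_{j<i}\Delta_j$. As $\|\rho\|_2^2\le C/(\eps^3n)$, for fixed $\eps$ we have
\begin{equation}\label{diag}
Z\le C\eps^{-3/2},\qquad\sum_i\|\rho*\Delta_i\|_2^2\le C\eps^{-3}2^{-J}n=o(n).
\end{equation}
Suppose that each of the potentials $V_i$ is a function of $L_i$ and satisfies the hypothesis of Lemma~\ref{anal}(c). Applying the lemma on each interval in turn gives
\begin{equation}\label{pred}
\me\exp\Big\{\sum_i\langle V_i,\Delta_i\rangle\Big\}\le(Cn)^{2^J}e^{\mu n}=e^{\mu n+o(r)}.
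\end{equation}

\emph{Step 1: smoothing.} We show that, for every $\delta>0$,
\begin{equation}\label{smooth}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}r^{-1}\log\prob\{|U_n-Z^2|>\delta\}=-\infty.
\end{equation}
Expanding the squares and using \eqref{diag},
$$\lt2-nZ^2=\Sigma_J+2\sum_i\langle L_i-\rho*\rho*L_i,\Delta_i\rangle+o(n).$$
Let $V_i:=c\eps^{-1/4}r^{-2}(L_i-\rho*\rho*L_i)\,\1\{\|L_i\|_2^2\le\eps^{-1/2}n\}$. If $c$ is small, Lemma~\ref{anal}(a) gives $|\langle V_i,f^2\rangle|\le\cE(f)$. Also $\|V_i\|_2\le1$ for large $n$. So \eqref{pred} holds for $V_i$ and for $-V_i$ with $\mu=0$, and
$$\prob\Big\{\Big|\sum_i\langle L_i-\rho*\rho*L_i,\Delta_i\rangle\Big|>\frac{\delta n}4\Big\}\le e^{-c\delta\eps^{-1/4}r/4+o(r)}+\prob\{\lt2>\eps^{-1/2}n\}.$$
Now \eqref{smooth} follows from Proposition~\ref{conc}(a),(b).

\emph{Step 2: upper bound.} For $\lambda>0$ let $\Psi(\lambda):=\sup_{y\ge0}(\lambda y-\beta y^{4/3})$. Put $\mathcal N_i:=(\delta^2n+\|\rho*L_i\|_2^2)^{1/2}$. Summing the inequalities $\mathcal N_{i+1}-\mathcal N_i\le(\mathcal N_{i+1}^2-\mathcal N_i^2)/(2\mathcal N_i)$ and using \eqref{diag}, we obtain
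$$\lambda rZ\le\lambda\delta r+o(r)+\sum_i\langle V_i,\Delta_i\rangle,\qquad\text{where now }\ V_i:=\lambda r^{-1/2}\,\rho*\rho*L_i/\mathcal N_i.$$
Here $\|V_i\|_2\le\lambda r^{-1/2}$. If $\|f\|_2=1$ and $\cE(f)=r^{-2}\beta y^{4/3}$, then Lemma~\ref{anal}(b) gives
$$\langle V_i,f^2\rangle-\cE(f)\le r^{-2}\big[(1+\delta)\lambda y-(1-C_\delta\lambda r^{-1/2})\beta y^{4/3}\big].$$
Apply \eqref{pred} with $\mu$ the supremum of the right side over $y$, and let $\delta\downarrow0$. This gives $\limsup r^{-1}\log\me e^{\lambda rZ}\le\Psi(\lambda)$. By Chebyshev's inequality, for every $\eps$,
\begin{equation}\label{Zup}
\limsup_{n\to\infty}r^{-1}\log\prob\{Z\ge y\}\le-\beta y^{4/3}.
\end{equation}

\emph{Step 3: lower bound.} Take $g\in C_{\rm c}^\infty(\R^3)$ with $\|g\|_2=1$, and let $f$ be $g(\cdot/r)$ normalised in $\ell^2(\Z^3)$. Then $r^{3/2}\|f^2\|_2\to\|g\|_4^2$ and, by dominated convergence, $r^2\cE(f)\to\cE_\Gamma(g)$. The potential $V:=\lambda r^{-1/2}\rho*f^2/\|f^2\|_2$ satisfies $0\le V\le Cr^{-2}$, and $\sum_{k=1}^nV(z+S_k)\le\lambda rZ$ for all $z$. Let $w$ be $e^{-V/2}f$ normalised in $\ell^2$, and let $n'\in\{n-1,n\}$ be even. By Jensen's inequality for the spectral measure,
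$$\langle w,K_Vw\rangle^{n'}\le\langle w,K_V^{n'}w\rangle\le C\|w\|_1\|w\|_\infty\,\me e^{\lambda rZ}\le C\,\me e^{\lambda rZ}.$$
Moreover $\log\langle w,K_Vw\rangle=\langle V,f^2\rangle-\cE(f)+O(r^{-4})$, and Lemma~\ref{anal}(a) gives $\langle V,f^2\rangle\ge\lambda r^{-1/2}(\|f^2\|_2-C\sqrt{\eps r}\,\cE(f))$. Optimising over $g$ by means of \eqref{gn}, we get
$$\liminf_{\eps\downarrow0}\liminf_{n\to\infty}r^{-1}\log\me e^{\lambda rZ}\ge\Psi(\lambda).$$
Given $y>0$, choose $\lambda$ so that $y$ is the unique maximiser in $\Psi(\lambda)$. As $Z$ is bounded, \eqref{Zup} shows that $\me[e^{\lambda rZ};|Z-y|>\delta]\le e^{r(\Psi(\lambda)-c_\delta+o(1))}$, with $c_\delta>0$ independent of $\eps$. Hence, for all small $\eps$,
$$\liminf_{n\to\infty}r^{-1}\log\prob\{|Z-y|\le\delta\}\ge\Psi(\lambda)-\delta-\lambda(y+\delta)=-\beta y^{4/3}-(1+\lambda)\delta.$$
Together with \eqref{smooth} and \eqref{Zup}, applied for $y$ close to $\sqrt x$, this proves \eqref{marg}.
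\end{proof}

\begin{proof}[Proof of \eqref{jnt} for $d=3$]
Let $u>0$, $k:=\lceil un^{1/3}\rceil-1$ and $0<\delta<\frac12$. If $W_n\ge u$, there is a time $\tau\le n$ such that the walk completes $k$ consecutive excursions from $S_\tau$ between times $\tau$ and $n$. Call an excursion \emph{short} if its length is at most $n^{1/10}$, and \emph{long} otherwise. The probability $q_n$ that an excursion is finite and long tends to zero. So the probability that, for some $\tau$, all $k$ excursions are completed and more than $\delta k$ are long is at most $n2^kq_n^{\delta k}$, which is negligible.

Now fix $\tau$, the set of indices of the at most $\delta k$ long excursions, and the steps of all the short excursions. Delete the short excursions from the path. This map is injective, since the fixed data tell us what to reinsert and where. The probability of the original path is that of the shortened path times those of the deleted excursions. The deletion changes the local times by at most $kn^{1/10}$ in $\ell^1$, and hence in $\ell^2$. Summing over the shortened paths, and then over the fixed data, we find that up to a negligible term
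$$\prob\{U_n\ge x,W_n\ge u\}\le n\sum_{j\le\delta k}\binom kj\,q^{(1-\delta)k}\ \prob\big\{\|\ell_n\|_2\ge\sqrt{(m_2+x)n}-kn^{1/10}\big\}.$$
Here we used that $\|\ell_n\|_2$ increases with $n$. Since $kn^{1/10}=o(\sqrt n)$, the claim follows from \eqref{marg} on letting $\delta\downarrow0$.
\end{proof}

\section{The scenery along a fixed path}\label{s4}

In this section $d\ge2$ and the path of the walk is fixed. As in \cite[Section~4]{FMW08} we use Cram\'er's transform. Let $\Lambda(u):=\log\me e^{u\xi(0)}$ and fix $\theta\in(0,\theta_*)$. On $[0,\theta]$ the function $\Lambda$ has three continuous derivatives and $\Lambda''>0$. For $0\le h\le\theta/\lt\infty$ put
$$F(h):=\sum_z\Lambda(h\ell_n(z)),\qquad M:=F'(h),\qquad B^2:=F''(h).$$
By Taylor's formula, with constants independent of $n$ and of the path,
\begin{equation}\label{taylor}
\begin{gathered}
F(h)=\tfrac12\sigma^2h^2\lt2+O(h^3\lt3),\qquad M=\sigma^2h\lt2+O(h^2\lt3),\\
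B^2=\sigma^2\lt2+O(h\lt3),\qquad c\,\lt2\le B^2\le C\lt2.
\end{gathered}
\end{equation}
Under $d\mathsf P_h:=e^{hX_n-F(h)}d\mathsf P$ the scenery variables are independent, and $X_n$ has mean $M$ and variance $B^2$. We have
\begin{equation}\label{tilt}
\mathsf P\{X_n\ge b\}=e^{F(h)-hb}\,D,\qquad D:=\mathsf E_h\big[e^{-h(X_n-b)};X_n\ge b\big]\le1 .
\end{equation}

\begin{lemma}\label{D}
We have $hBD\le C$. If $hB\to\infty$, $(b-M)/B\to0$ and $h\lt\infty\to0$, then $\sqrt{2\pi}\,hBD\to1$.
\end{lemma}

\begin{proof}
The third absolute moments of the $\xi(z)$ under $\mathsf P_h$ are uniformly bounded. By the Berry--Esseen inequality \cite[Theorem~V.3]{Pe75}, the distribution function of $X_n$ under $\mathsf P_h$ is within $C\lt3/B^3\le C\lt\infty/B$ of the normal one with the same mean and variance. The function $x\mapsto e^{-h(x-b)}\1\{x\ge b\}$ has total variation two. Therefore
$$\sqrt{2\pi}\,hBD=\int_0^\infty\exp\Big\{-t-\frac12\Big(\frac t{hB}+\frac{b-M}B\Big)^2\Big\}\,dt+O(h\lt\infty),$$
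which gives both claims.
\end{proof}

\begin{lemma}\label{low}
For all $a,v,\delta>0$ there is $\eps>0$ such that, whenever $\lt2\ge vn$ and $\lt\infty\le\eps n^{1/3}$,
$$\mathsf P\{X_n\ge an^{2/3}\}\ge\frac12\exp\Big\{-\Big(\frac{a^2}{2\sigma^2v}+\delta\Big)n^{1/3}\Big\}.$$
\end{lemma}

\begin{proof}
For $\eta>0$ take $h:=(a+\eta)n^{2/3}/(\sigma^2\lt2)$, so that $h\lt\infty=O(\eps)$. By \eqref{taylor}, both $M$ and $2F(h)/h$ equal $(1+O(\eps))(a+\eta)n^{2/3}$, and $B^2\le C\eps n^{4/3}$. Let $\eps$ be small in terms of $\eta$. Then $F(h)\ge\frac12han^{2/3}$, and by Chebyshev's inequality $n^{-2/3}X_n\in[a,a+2\eta]$ with $\mathsf P_h$-probability at least $\frac12$. Hence $\mathsf P\{X_n\ge an^{2/3}\}\ge\frac12\exp\{-h(\frac a2+2\eta)n^{2/3}\}$. It remains to use $\lt2\ge vn$ and to choose $\eta$ small.
\end{proof}

\section{The critical scale in dimensions $d\ge3$: Proof of Theorem~\ref{T2}}

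Elementary minimisation shows that, for $y>0$,
\begin{equation}\label{mins}
2\sqrt{\chi\theta_*y}=\inf_{u>0}\Big(\chi u+\frac{\theta_*y}u\Big),\qquad\nu y^{4/5}=\inf_{x>0}\Big(\beta x^{2/3}+\frac{y^2}{2\sigma^2x}\Big),
\end{equation}
that, for $x>0$ and $a\ge0$,
\begin{equation}\label{split}
\frac{a^2}{2\sigma^2(m_2+x)}=\min_{0\le w\le a}\Big(\frac{(a-w)^2}{2s^2}+\frac{w^2}{2\sigma^2x}\Big),
\end{equation}
and that the constant \eqref{ac} equals $\inf_{y>0}\{y/2+s^2\psi(y)/y\}$. For $\lambda\in(0,1]$ define $I_\lambda$ like $I$, with $\lambda\psi$ in place of $\psi$. As $\psi$ increases, the minimum may be taken over all $y\ge0$. The identity
$$\frac{(a-y)^2}{2s^2}+\lambda\psi(y)-\frac{a^2}{2s^2}=\frac y{s^2}\Big(\frac y2+\lambda s^2\frac{\psi(y)}y-a\Big)$$
proves the last assertion of the theorem. It also shows that
\begin{equation}\label{Ilam}
I_\lambda(a)=a^2/(2s^2)\qquad\text{if }a\le\lambda a_c.
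\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{T2}}

The second part of the following statement is needed for Theorem~\ref{T1}.

\begin{prop}\label{upper}
If $n^{-2/3}b_n\to a\in[0,\infty)$, then $\limsup n^{-1/3}\log\prob\{X_n\ge b_n\}\le-I(a)$. If moreover $a<a_c$, then, for every $\eps>0$,
$$\limsup_{n\to\infty}n^{-1/3}\log\prob\big\{X_n\ge b_n,\ \max(U_n,W_n)\ge\eps\big\}<-\frac{a^2}{2s^2}.$$
\end{prop}

\begin{proof}
Fix $x,u\ge0$ and put $v:=\sigma^2(m_2+x)$, $g:=\min\{a/v,\theta_*/u\}$ and
$$\mathcal J(x,u):=\beta x^{2/3}+\chi u+ga-\tfrac12vg^2.$$
Take $h:=(1-\delta)gn^{-1/3}$. If $(U_n,W_n)$ lies in a small neighbourhood of $(x,u)$, then $h\lt\infty\le\theta$ for a fixed $\theta<\theta_*$. By Proposition~\ref{conc}(c) we may assume that $h^3\lt3=O(\log^2n)$. Then \eqref{tilt} and \eqref{taylor} give
$$\mathsf P\{X_n\ge b_n\}\le\exp\{-hb_n+\tfrac12\sigma^2h^2\lt2+O(\log^2n)\}.$$
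Combine this with \eqref{jnt} and take $\delta$ small. We see that, for every $j<\mathcal J(x,u)$, the point $(x,u)$ has a neighbourhood $O$ with
$$\limsup_{n\to\infty}n^{-1/3}\log\prob\{X_n\ge b_n,\ (U_n,W_n)\in O\}\le-j.$$
By \eqref{jnt} the pair $(U_n,W_n)$ is exponentially tight. A covering argument therefore gives, for every closed set $\mathcal C\subset[0,\infty)^2$,
\begin{equation}\label{closed}
\limsup_{n\to\infty}n^{-1/3}\log\prob\{X_n\ge b_n,\ (U_n,W_n)\in\mathcal C\}\le-\inf_{\mathcal C}\mathcal J.
\end{equation}

To estimate $\mathcal J$, put $y:=a-vg\ge0$, so that $ga-\frac12vg^2=(a-y)^2/(2v)+gy$. Let $\lambda\in(0,1]$. Either $y=0$ or $g=\theta_*/u$, and so $\lambda\chi u+gy\ge\lambda\psi(y)$ by \eqref{mins}. By \eqref{split} and \eqref{mins} there is $w\in[0,a-y]$, equal to zero if $x=0$, with
$$\lambda\beta x^{2/3}+\frac{(a-y)^2}{2v}\ge\frac{(a-y-w)^2}{2s^2}+\lambda\psi(w).$$
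As $\psi$ is concave with $\psi(0)=0$, we have $\psi(y)+\psi(w)\ge\psi(y+w)$. Thus
$$\mathcal J(x,u)\ge I_\lambda(a)+(1-\lambda)(\beta x^{2/3}+\chi u).$$
The first claim follows from \eqref{closed} with $\lambda=1$. For the second, choose $\lambda\in(a/a_c,1)$ and use \eqref{Ilam}.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{T2}}

Since $\prob(\mathcal T_n)\to1$, Lemma~\ref{low} gives
\begin{equation}\label{gausslow}
\liminf_{n\to\infty}n^{-1/3}\log\prob\{X_n\ge an^{2/3}\}\ge-a^2/(2s^2).
\end{equation}
It remains to treat each entry of $\psi$ when it is finite.

\emph{Contraction.} Let $d=3$ and $x>0$. By Proposition~\ref{joint}, for every $\eps>0$ the event $\{U_n\ge x,W_n\le\eps\}$ has probability $\exp\{-(\beta x^{2/3}+o(1))n^{1/3}\}$. By Lemma~\ref{low} the lower limit in \eqref{gausslow} is therefore at least
$$-\inf_{x>0}\Big\{\frac{a^2}{2\sigma^2(m_2+x)}+\beta x^{2/3}\Big\}=-\min_{0\le y\le a}\Big\{\frac{(a-y)^2}{2s^2}+\nu y^{4/5}\Big\},$$
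where we used \eqref{split} and \eqref{mins}.

\emph{A single site.} Let $\theta_*<\infty$. Given the walk, $X_t$ and $X_n-X_t$ are increasing functions of the scenery, and their conditional laws depend on disjoint sets of steps. Harris' inequality thus gives
\begin{equation}\label{harris}
\prob\{X_n\ge b+b'\}\ge\prob\{X_t\ge b\}\,\prob\{X_{n-t}\ge b'\}.
\end{equation}
Fix $0<y<a$ and $u,\delta>0$, and put $t:=\lfloor\sqrt n\rfloor$, $k:=\lceil un^{1/3}\rceil$ and $w_n:=(y/u+\delta)n^{1/3}$. Asking for $k$ excursions from the origin of length at most $t/k$ shows that $\prob\{\ell_t(0)\ge k\}\ge(q-o(1))^k$. The sum $\sum_{z\ne0}\ell_t(z)\xi(z)$ has conditional variance at most $\sigma^2t^2$, so it exceeds $-2\sigma t$ with conditional probability at least $\frac34$. Hence, for large $n$,
$$\prob\{X_t\ge yn^{2/3}\}\ge\tfrac34\,(q-o(1))^k\,\prob\{\xi(0)\ge w_n\}.$$
We have $\theta_*=\liminf_{w\to\infty}-w^{-1}\log\prob\{\xi(0)\ge w\}$. As $w_{n+1}/w_n\to1$ and the tail is monotone, $\prob\{\xi(0)\ge w_n\}=e^{-(\theta_*+o(1))w_n}$ along a subsequence. Under the regularity assumption of the theorem this holds along the whole sequence. Along it, by \eqref{harris} and \eqref{gausslow},
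$$\liminf n^{-1/3}\log\prob\{X_n\ge an^{2/3}\}\ge-\frac{(a-y)^2}{2s^2}-\chi u-\theta_*\Big(\frac yu+\delta\Big).$$
Optimising over $\delta$, $u$ and $y$ completes the proof.\qed

\section{Precise asymptotics in dimensions $d\ge3$: Proof of Theorem~\ref{T1}}\label{s6}

By passing to subsequences, it suffices to consider $b=b_n$ with $n^{-2/3}b_n\to a\in[0,a_c)$, such that $z:=b/(s\sqrt n)$ either is bounded or tends to infinity. The first case is the central limit theorem, so let $z\to\infty$. Take $h:=b/(s^2n)$, so that $hb=z^2$, and let
$$\mathcal G_n:=\{U_n<\eps,\ W_n<\eps,\ \lt3\le C_2n\log^2n\}.$$
For every $\eps>0$, Propositions~\ref{upper} and~\ref{conc}(c) give $\prob(\{X_n\ge b\}\setminus\mathcal G_n)=o(\bP(z))$. If $\eps$ is small, then $h\lt\infty\le\theta$ on $\mathcal G_n$. There, by \eqref{tilt} and $\bP(z)\sim e^{-z^2/2}/(\sqrt{2\pi}z)$,
$$R_n:=\frac{\mathsf P\{X_n\ge b\}}{\bP(z)}=(1+o(1))\,e^{F(h)-z^2/2}\,\sqrt{2\pi}\,zD .$$
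We have to show that $\me[R_n;\mathcal G_n]\to\exp\{\mu_3m_3a^3/(6s^6)\}$.

For large $n$ we have $\mathcal T_n\subset\mathcal G_n$. Uniformly on $\mathcal T_n$ we have $h\lt\infty\to0$, and hence
$$F(h)=\frac{\sigma^2}2h^2\lt2+\Big(\frac{\mu_3}6+o(1)\Big)h^3\lt3=\frac{z^2}2+\frac{\mu_3m_3a^3}{6s^6}+o(1).$$
On the same event \eqref{taylor} gives $M-b=O(n^{1/3})$ and $B\sim s\sqrt n$. So $\sqrt{2\pi}zD\to1$ by Lemma~\ref{D}. Thus $\me[R_n;\mathcal T_n]$ has the required limit.

On all of $\mathcal G_n$ we have $z\le ChB$, so that $zD\le C$. By \eqref{taylor}, with $K$ independent of $\eps$,
$$R_n^2\le\exp\big\{C\log^2n+Kn^{-2/3}(\lt2-m_2n)_+\big\}.$$
For $x\le\eps n$ we have $Kn^{-2/3}x\le K\eps^{1/3}x^{2/3}n^{-1/3}$. Choose $\eps$ so that $K\eps^{1/3}$ is less than half the constant $c$ in Proposition~\ref{conc}(a). Integrating that tail bound over $n^{2/3}\le x\le\eps n$ gives $\me[R_n^2;\mathcal G_n]\le\exp\{C\log^2n\}$. By the Cauchy--Schwarz inequality and Proposition~\ref{conc}(d),
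$$\me[R_n;\mathcal G_n\setminus\mathcal T_n]\le C\exp\{C\log^2n-c\log^3n\}\longrightarrow0.$$
This completes the proof.\qed

\section{Precise asymptotics in dimension $d=2$: Proof of Theorem~\ref{T3}}

Let $\gamma_n:=(\lt2-\me\lt2)/n$ and $\lambda_*:=\sqrt{\det\Gamma}/(2\varkappa_2^4)$. We use the limit theorem of Rosen~\cite{Ro90},
\begin{equation}\label{weak}
\gamma_n\Longrightarrow2(\det\Gamma)^{-1/2}\gamma,
\end{equation}
and the moderate deviation theorem of Bass, Chen and Rosen \cite[Theorem~1.1]{BCR06},
\begin{equation}\label{bcr}
\log\prob\{\gamma_n\ge x_n\}\sim-\lambda_*x_n\qquad\text{whenever }1\ll x_n\ll n.
\end{equation}
For walks that are not strongly aperiodic see \cite[Section~5.4 and Theorem~8.2.1]{Ch10}. From \cite[Section~3 and Lemma~18]{FMW08} we take
$$s_n^2=\sigma^2\me\lt2\sim\frac{\sigma^2n\log n}{\pi\sqrt{\det\Gamma}},\qquad\prob\{\lt\infty>\log^4n\}\le ne^{-c\log^3n}.$$

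As before, we may assume that $b/(\sqrt n\log n)\to a\in[0,\infty)$ and $z:=b/s_n\to\infty$. Since $z^2=O(\log n)$, we have $\bP(z)\ge n^{-C}$. The complement of
$$\mathcal G_n:=\{\lt\infty\le\log^4n,\ \gamma_n\le\log^2n\}$$
has probability smaller than every power of $n$, and can be ignored. Take $h:=b/s_n^2=O(n^{-1/2})$ and note that
$$\lambda_n:=\tfrac12\sigma^2h^2n\longrightarrow\lambda:=\frac{\pi^2a^2\det\Gamma}{2\sigma^2}=\Big(\frac a{a_c}\Big)^2\lambda_*.$$
On $\mathcal G_n$ we have $\lt3\le n\log^8n$, so $F(h)=z^2/2+\lambda_n\gamma_n+o(1)$ by \eqref{taylor}, and
$$R_n:=\frac{\mathsf P\{X_n\ge b\}}{\bP(z)}\,\1_{\mathcal G_n}=(1+o(1))\,e^{\lambda_n\gamma_n}\sqrt{2\pi}\,zD\,\1_{\mathcal G_n}.$$
As $\gamma_n$ is tight, \eqref{taylor} shows that $(M-b)/\sqrt n$ is tight and that $B/s_n\to1$ in probability. By Lemma~\ref{D}, $\sqrt{2\pi}zD\to1$ in probability. Hence, by \eqref{weak},
$$R_n\Longrightarrow\exp\big\{\pi^2a^2\sigma^{-2}\sqrt{\det\Gamma}\,\gamma\big\}=\exp\big\{(a/a_c)^2\varkappa_2^{-4}\gamma\big\}.$$
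If $a>a_c$, the limit has infinite mean, and Fatou's lemma gives $\me R_n\to\infty$.

For $a<a_c$ it remains to prove uniform integrability. If $\lt2\ge\frac12\me\lt2$, then $zD\le C$ by Lemma~\ref{D}. Otherwise $\lambda_n\gamma_n\le-z^2/4$, and $D\le1$ gives $R_n\le Cze^{-z^2/4}\le C$. So in both cases
$$R_n\le C\big(1+e^{\lambda_n\gamma_n}\1\{\gamma_n\le\log^2n\}\big).$$
Fix $\lambda'\in(\lambda,\lambda_*)$. There is $x_0$ such that $\prob\{\gamma_n\ge x\}\le e^{-\lambda'x}$ whenever $x_0\le x\le\log^2n$, since otherwise we could extract a sequence contradicting \eqref{bcr}. Hence $R_n$ is bounded in $L^{1+\delta}$ for some $\delta>0$, which completes the proof.\qed

\section{The Cram\'er series in dimensions $d\ge4$: Proof of Theorem~\ref{T4}}

We replace $F(h)$ by a functional with finite memory, whose free energy is analytic in $h$. The error is then estimated under the corresponding Gibbs measure by Lemma~\ref{mark}.

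Let $h_n:=\kappa n^{-1/(2+\alpha_*)}$, where $\kappa\in(0,1)$ will be chosen small. Our assumptions give $2+\alpha_*<d$. We can therefore fix $\eps\in(0,\frac1{2d})$ and an integer $K$ with
\begin{equation}\label{par}
2+\frac{d-2}{1+2\eps}>2+\alpha_*,\qquad\eps(K-1)\ge d.
\end{equation}
Let $\Lambda_K$ be the Taylor polynomial of degree $K$ of $\Lambda$ at $0+$.

\subsection{A functional with finite memory}

For a large power of two $T$, let $L=L_T:=\lceil\log^2T\rceil$ and $v_k:=\#\{j\ge1\colon k-T<j\le k,\ S_j=S_k\}$. Define
$$F_T(h):=\sum_{k=1}^n\big[\Lambda_K(hv_k)-\Lambda_K(h(v_k-1))\big]\,\1\{v_k\le L\}$$
for complex $|h|\le r_T:=c_0(LT)^{-1/2}$, where $c_0$ is a small constant. Each summand depends on at most $T$ consecutive steps and is bounded by $C|h|^2L$. For real $h\in[0,r_T]$ let $Z_T:=\me e^{F_T(h)}$ and $d\Q_T:=Z_T^{-1}e^{F_T(h)}d\prob$. If $c_0$ is small, we have the following property.
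\begin{equation}\label{dens}
\parbox{0.84\textwidth}{Under $\Q_T$, the conditional law of at most $2T$ consecutive steps, given all other steps, has a density in $[\frac12,2]$ with respect to their law under $\prob$.}
\end{equation}

\begin{lemma}\label{gibbs}
The laws $\Q_T$ satisfy \eqref{hk} with $C_0$ independent of $n,T,h$. Moreover there is a polynomial $\Pi$ of the form stated in Theorem~\ref{T4} such that, for $0\le h\le T^{-1/2-\eps}$,
$$\log Z_T=n\Pi(h)+O\big(nh^2LT^{1-d/2}+h^2LT\big).$$
\end{lemma}

\begin{proof}
For $j\le2T$, \eqref{hk} follows from \eqref{dens}. For larger $j$ choose $m:=\lfloor j/(2T)\rfloor$ windows of $T$ steps in $(k,k+j]$, separated by gaps of $T$ steps, and condition on all steps outside the windows. The windows are then independent. By \eqref{dens} the law of each is an equal mixture of its law under $\prob$ and a law with density at most three. If exactly $i$ windows use the first component, the point probabilities of $S_{k+j}$ are at most $C(\max\{i,1\}T)^{-d/2}$. Averaging over the binomial variable $i$ gives the bound $C(mT)^{-d/2}\le Cj^{-d/2}$.

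Now group the steps into blocks $\omega_1,\omega_2,\dots$ of length $T$. For $i\ge2$, the summands of $F_T$ indexed by the $i$th complete block add up to a function $\varphi_h(\omega_{i-1},\omega_i)$, which is a polynomial in $h$ bounded by $\delta:=C|h|^2LT$. The operator
$$(\mathcal K_hf)(\omega):=\me\big[e^{\varphi_h(\omega,\omega_1)}f(\omega_1)\big]$$
on bounded functions is analytic in $h$, and within $O(\delta)$ in norm of the rank one projection $\mathcal K_0$. By analytic perturbation theory \cite[Chapter~VII]{Ka76}, for small $c_0$ it has a simple eigenvalue $e^{T\Pi_T(h)}=1+O(\delta)$, analytic in $h$. The eigenprojection is $\mathcal K_0+O(\delta)$, and the remaining part of $\mathcal K_h$ has norm $O(\delta)$. The first block and a last incomplete block change $F_T$ by $O(\delta)$. So $|\Pi_T(h)|\le C|h|^2L$ for $|h|\le r_T$, and for real $h$,
\begin{equation}\label{free}
\log Z_T=n\Pi_T(h)+O(h^2LT).
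\end{equation}
Write $\Pi_T(h)=\sum_{k\ge2}c_k(T)h^k$. By Cauchy's estimates and \eqref{par}, for $0\le h\le T^{-1/2-\eps}$ the terms with $k>K$ contribute $O(h^2LT^{1-d/2})$, both to $\Pi_T$ and to $\Pi_{2T}$.

By Jensen's inequality, $\log Z_{2T}-\log Z_T$ lies between the expectations of $F_{2T}-F_T$ under $\Q_T$ and under $\Q_{2T}$. The $k$th summands of $F_T$ and $F_{2T}$ agree unless $v_k>L_T$, or $S_k=S_j$ for some $j\in(k-2T,k-T]$. By \eqref{dens} this has probability at most $C(q^{L}+T^{1-d/2})$ under both laws. Dividing by $n$ and letting $n\to\infty$ gives $|\Pi_{2T}(h)-\Pi_T(h)|\le Ch^2LT^{1-d/2}$.

Thus the polynomial $\sum_{k=2}^K(c_k(2T)-c_k(T))h^{k-2}$ is $O(LT^{1-d/2})$ on $[0,T^{-1/2-\eps}]$. All norms on polynomials of degree at most $K$ are equivalent, so after rescaling the interval we get
$$|c_k(2T)-c_k(T)|\le CLT^{e_k},\qquad e_k:=1-\tfrac d2+(k-2)(\tfrac12+\eps),\qquad2\le k\le K.$$
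Here $e_k<0$ for $k<d$ and $e_k>0$ for $k\ge d$. Let $c_k:=\lim_Tc_k(T)$ for $k<d$, and $c_k:=0$ otherwise. Summing over powers of two gives $|c_k(T)-c_k|\le CLT^{e_k}$ in both cases. So $\Pi(h):=\sum c_kh^k$ satisfies $|\Pi_T(h)-\Pi(h)|\le Ch^2LT^{1-d/2}$ on $[0,T^{-1/2-\eps}]$, and the expansion follows from \eqref{free}.

Finally, for fixed $T$, first order perturbation gives $T\Pi_T(h)=\me\varphi_h(\omega_1,\omega_2)+O(h^4)$. For $k\ge T$ the variable $v_k$ has the law of $1+\ell_{T-1}(0)$, which increases to a geometric variable $v$ with mean $G(0)$. Hence $c_2=\frac12\sigma^2\me[2v-1]=\frac12s^2$ and $c_3=\frac16\mu_3\me[3v^2-3v+1]=\frac16\mu_3m_3$.
\end{proof}

\subsection{The truncated Laplace transform}

From now on $T$ is the largest power of two with $T^{-1/2-\eps}\ge h_n$, so that $L$ is of order $\log^2n$. By \eqref{par} and $2+\alpha_*<d$, the quantities
\begin{equation}\label{small}
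nh_n^2LT^{1-d/2},\qquad h_n^2LT,\qquad n^{2/d}h_n^2L,\qquad n(h_nL)^{K+1}
\end{equation}
all tend to zero. Let $\mathcal A:=\{\lt\infty\le L\}$ and $t_n:=\lceil s^2nh_n^2\rceil$. Define the events $\cL_t$ with the constant $C_0$ of Lemma~\ref{gibbs}, which also serves for $\prob$ (take $h=0$).

\begin{prop}\label{laplace}
If $\kappa$ is small enough then, uniformly for $0\le h\le h_n$,
$$\me\big[e^{F(h)};\mathcal A\big]\sim e^{n\Pi(h)},\qquad\me\big[e^{F(h)};\cL_{t_n}\setminus\mathcal A\big]=o\big(n^{-1}e^{n\Pi(h)}\big).$$
\end{prop}

\begin{proof}
By Lemma~\ref{gibbs} and \eqref{small}, $Z_T\sim e^{n\Pi(h)}$. So we must estimate expectations of $e^{F-F_T}$ under $\Q:=\Q_T$. Write $F(h)$ as the sum over $k\le n$ of $\Lambda(h\ell_k(S_k))-\Lambda(h(\ell_k(S_k)-1))$. The times with $\ell_n(S_k)>L$ contribute
$$\Theta:=\sum_{z\colon\ell_n(z)>L}\Lambda(h\ell_n(z)).$$
At any other time the summand differs from that of $F_T$ by $O(h^2L)$. If this time is not counted by $N_T$, then $v_k=\ell_k(S_k)$ and the difference is $O((hL)^{K+1})$. For large $n$ the summands of $F_T$ are nonnegative. Therefore, with $Y:=Ch^2LN_T$,
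$$F-F_T\le\Theta+Y+o(1)\ \text{ always},\qquad|F-F_T|\le Y+o(1)\ \text{ on }\mathcal A.$$
By Lemma~\ref{mark}(a) and \eqref{small}, $\me_\Q e^{4Y}\to1$. By Lemma~\ref{mark}(b) with $t=L/(2C_1)$, $\Q(\mathcal A^c)\le n^2e^{-cL}$. This proves the first claim.

For the second, let $\alpha':=\alpha/(\alpha-1)$. The tail assumption gives $\Lambda(u)\le Cu^2$ for $0\le u\le1$ and $\Lambda(u)\le Cu^{\alpha'}$ for $u\ge1$. On $\cL_t$ with $t\le t_n$, summing over $k=2^iL\le C_1t$ with $i\ge0$,
$$\Theta\le\sum_k\Lambda(2h_nk)\,|A_k|\le(C_1h_nt)^p\sum_k\frac{\Lambda(2h_nk)}{(h_nk)^p}.$$
If $\alpha>\frac d2>2$, then $\alpha'<p<2$ and the last sum is bounded. Hence $\Theta/t\le C(h_n^{d/2}t)^{p-1}$. If $\alpha<\frac d2$, then $p\le2$ and $p<\alpha'$, and the sum is at most $C\log n+C(h_nt)^{\alpha'-p}$. Hence
$$\Theta/t\le C(h_n^{d/2}t)^{p-1}\log n+C(h_n^\alpha t)^{\alpha'-1}.$$
Now $h_n^{\alpha_*}t_n\to s^2\kappa^{2+\alpha_*}$, in the second case $h_n^{d/2}t_n$ decays polynomially, and the constants $C$ do not depend on $\kappa$. So for small $\kappa$ and large $n$ we have $\Theta\le t/8$ on $\cL_t$, for all $t\le t_n$. The events $\cL_t$ increase with $t$, and Lemma~\ref{mark}(b) gives
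$$\me_\Q\big[e^{4\Theta};\cL_{t_n}\big]\le\sum_{t=1}^{t_n}e^{t/2}\,n^2e^{-(t-1)}\le Cn^2.$$
By H\"older's inequality, $\me_\Q[e^{F-F_T};\cL_{t_n}\setminus\mathcal A]\le Cn^{1/2}\,\Q(\mathcal A^c)^{1/2}=o(1/n)$.
\end{proof}

\subsection{Completion of the proof}

Take $a:=s^2\kappa/4$. As in Section~\ref{s6} we may assume that $z:=b/(s\sqrt n)\to\infty$. The solution of $\Pi'(h)=b/n$ satisfies $h\sim b/(s^2n)$, so that $n^{-1/2}\ll h\le h_n/2$. We must show that
\begin{equation}\label{goal}
\prob\{X_n\ge b\}\sim\frac{e^{n\Pi(h)-hb}}{\sqrt{2\pi}\,z}.
\end{equation}
As $hb-n\Pi(h)\sim\frac12s^2nh^2\le t_n/8$ and $\prob(\cL_{t_n}^c)\le n^2e^{-t_n}$, the event $\cL_{t_n}^c$ can be ignored. So can $\cL_{t_n}\setminus\mathcal A$, by \eqref{tilt} and Proposition~\ref{laplace}. Let $\widetilde\prob$ be the law of the walk with density proportional to $e^{F(h)}\1_{\mathcal A}$. By \eqref{tilt} and Proposition~\ref{laplace} again, \eqref{goal} reduces to $\widetilde\me[\sqrt{2\pi}zD]\to1$. By Lemma~\ref{D}, $zD$ is bounded on $\mathcal A$, and it suffices to show that
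$$Y_1:=\frac{M-b}{\sqrt n}\qquad\text{and}\qquad Y_2:=\frac{B^2-s^2n}{2n}$$
tend to zero in $\widetilde\prob$-probability.

On $\mathcal A$ we have $\lt3\le nL^2$. Taylor's formula therefore gives
\begin{align*}
F(h\pm n^{-1/2})-F(h)&=\pm M/\sqrt n+B^2/(2n)+o(1),\\
n\Pi(h\pm n^{-1/2})-n\Pi(h)&=\pm b/\sqrt n+s^2/2+o(1).
\end{align*}
Proposition~\ref{laplace}, applied at $h$ and $h\pm n^{-1/2}$, now yields $\widetilde\me[e^{Y_2}\cosh Y_1]\to1$.

Next, $\lt2$ is at least the sum of the self-intersection local times of consecutive blocks of a large fixed length. By \eqref{mean} and Hoeffding's inequality, $\prob\{\lt2\le(m_2-\delta)n\}$ decays exponentially in $n$ for each $\delta>0$. Since $0\le F(h)\le Ch^2Ln=o(n)$ on $\mathcal A$, the same holds under $\widetilde\prob$. Together with $B^2\ge(\sigma^2-ChL)\lt2$, this shows that the negative part of $Y_2$ tends to zero in $\widetilde\prob$-probability.

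So the nonnegative variable $e^{Y_2}\cosh Y_1$ is at least $1-o(1)$ in probability, and its mean tends to one. It must therefore converge to one in probability. Hence $Y_1$ and $Y_2$ tend to zero, which proves \eqref{goal}.\qed

\subsection{Optimality of the range}\label{opt}

We finally justify Remark~\ref{sharp}. Let $b=an^\zeta$.

If $\alpha<\frac d2$ and the lower tail bound holds, let the walk alternate between two sites for $t:=\lceil b^{\alpha/(\alpha+1)}\rceil$ steps, and let the scenery at both sites exceed $b/t$. This has probability at least $e^{-Ct}$.

If $\alpha>\frac d2$, fix $\delta>0$ with $\prob\{\xi(0)\ge\delta\}>0$. Let the walk stay for $t:=\lceil b/\delta\rceil$ steps in the ball of radius $R:=b^{1/(d+2)}$, and let the scenery be at least $\delta$ on this ball. By the invariance principle, applied on time intervals of length $R^2$, this has probability at least $e^{-Ct/R^2-CR^d}$.

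In both cases $X_t\ge b$ and $t=o(n)$. By \eqref{harris} with $b'=0$ and the central limit theorem,
$$\log\prob\{X_n\ge b\}\ge-Cb^{\alpha_*/(\alpha_*+1)}=-C\,a^{-(\alpha_*+2)/(\alpha_*+1)}\,\frac{b^2}n$$
for large $n$, with $C$ independent of $a$. For large $a$ this is incompatible with the formula in Theorem~\ref{T4}, whose logarithm is asymptotic to $-b^2/(2s^2n)$.

\end{document}
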